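# Preparing stripe phases of magnetic atoms with uniform fields in a size-independent time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct protocols that create stripe order in a square array of magnetic atoms using only spatially uniform controls. We prove that they work for arbitrarily large arrays with untruncated dipolar interactions. With three Zeeman sublevels, a bulk defect density $\epsilon$ is reached in a time polynomial in $1/\epsilon$ and independent of the number of atoms. With eight sublevels, as available in Er and Dy, the time is $O(\epsilon^{-1}\ln^9(1/\epsilon))$. This is asymptotically faster than the scaling expected for a ramp through the phase transition. On finite lattices of odd width, three sublevels give the perfect stripe state with high fidelity in a time linear in the width, up to a logarithm.

## 1. Introduction

Lattices of Cr, Er and Dy atoms combine long coherence times with anisotropic, long-range interactions. A natural target for them is the stripe phase, in which spins agree along one lattice axis and alternate along the other. Density stripes have by now been observed with erbium [2].

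Mazloom, Vermersch, Baranov and Dalmonte [1] proposed to prepare spin stripes by slowly ramping uniform fields. They estimated the preparation time from mean-field dynamics on up to 64 sites, checked against exact dynamics on up to 16. Tensor-network simulations of related dipolar ramps now reach 100 sites [3]. Such calculations give no guarantee for large arrays, where the gap closes at the transition.

A detour around the critical point gives a size-independent time, but it breaks the symmetry between the sublattices explicitly [4]. With uniform fields, the atoms must select the sublattice themselves over a large area. Global control is known to be powerful [5–10], but those constructions obtain a spatial reference from boundaries, special sites or a designed layout. For the nearest-neighbour Ising ring, optimised uniform pulses leave a defect density inversely proportional to their number [11]. We know of no corresponding result for a two-dimensional dipolar array.

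Here we obtain one. A weak pulse creates rare seeds, which are stretched into lines, and the stripes are then laid out relative to these lines. The difficulty is that the dynamics is reversible, so domains growing from different lines tend to undo each other when they meet. We overcome this in two ways. With three levels, the fronts detect each other through the dipolar tail and stop. With eight levels, the lines send out signals, from which each atom computes its final spin.

Several ingredients are borrowed: cellular automata driven by global pulses [5, 6], random defects as spatial references [12], qudit Hamiltonian engineering [13], tuning of the interaction by the field direction [14], polynomial pulse design [15], and Barrington's commutator construction in its one-qubit form [16].

Section 2 defines the models and the elementary gate. Section 3 states and proves the preparation theorems. Section 4 discusses implementation and time scales, and section 5 concludes. Longer derivations are in the appendices.

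## 2. Model Hamiltonians

### 2.1. Spin-1 and eight-level models

We take $N=L_yL_z$ atoms of angular momentum $J$ on an open square lattice in the $y$–$z$ plane. Columns run along $z$. We keep the $q$ lowest Zeeman sublevels, with $3\le q\le 2J$. Energies are in units of the dipolar constant $c_d$, and times in units of $t_d=\hbar/c_d$. The Hamiltonian is

$$H(t)=\sum_{i<j}C^{\mu(t)}_{ij}\,v_{ij}+\sum_i u^{(i)}(t),\qquad v=J_z\otimes J_z-\tfrac14\,(J_+\otimes J_-+J_-\otimes J_+). \tag{1}$$

The spin operators refer to the bias field and are projected on the $q$ levels. The couplings are $C^\mu_{ij}=(1-3\cos^2\theta^\mu_{ij})/r_{ij}^3$, where $\theta^\mu_{ij}$ is the angle between $\mathbf r_{ij}$ and the bias field.

There are two controls, both identical for all atoms: the field direction $\mu\in\{x,y,z\}$ and an arbitrary single-atom Hamiltonian $u$. Pulses of $u$ and changes of $\mu$ are treated as instantaneous on the scale $t_d$.

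We call the three lowest levels $-,0,+$ and set $S_z=|+\rangle\langle+|-|-\rangle\langle-|$. For $q=3$, $\mu=z$ and $u=\Delta E(1-S_z^2)$, equation (1) is the spin-1 model of [1]. We retain the term $(1-J)\sum_{i\ne j}C_{ij}S_z^{(i)}$ produced by the projection, which is a uniform field away from the edges. Our second model has $q=8$. All protocols start from $|0\cdots0\rangle$, and constants in $O(\cdot)$ depend only on $J$.

### 2.2. Conditional swaps

A *gate* is specified by four items:

- a kernel, either $\kappa^y=y^2/r^5$ or $\kappa^z=z^2/r^5$;
- a set of control levels, with projector $A$;
- disjoint pairs of levels to be swapped, each pair lying inside or outside the control set;
- two closed windows $I_0,I_1\subset[0,5]$, separated by at least $g$, where $0<g\le1$.

The field on atom $i$ is $h_i=\sum_{j\ne i}\kappa_{ij}A_j$. It lies in $[0,5]$ by (3) below.

**Lemma 1.** *Let $0<\eta<1/2$. In time $O(g^{-1}\ln(1/g\eta))$, the Hamiltonian (1) implements, to any desired accuracy, a unitary of the following form. It conserves every $A_j$ and applies one $2\times2$ unitary $U(h_i)$ to all the level pairs of atom $i$. The matrix $U(h)$ is within $\eta$ of a diagonal unitary for $h\in I_0$, and within $\eta$ of an off-diagonal unitary for $h\in I_1$.*

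The proof is in appendices A and B. We *idealise* a gate inside a finite box by replacing $U(h)$ with these exactly diagonal or off-diagonal matrices for the atoms in the box. This changes the gate in norm by at most $\eta$ times the number of those atoms.

### 2.3. The dipolar tails

Distances below are measured in the maximum norm. Since $0\le\kappa\le r^{-3}$, the atoms farther than an integer $\rho$ from a site contribute between $0$ and

$$\sum_{n>\rho}8n\cdot n^{-3}\le 8/\rho \tag{2}$$

to its field. We fix $D=800$, so atoms beyond distance $D$ contribute at most $0.01$.

**Lemma 2.** *Consider a state $|\phi\rangle_R\otimes|\chi\rangle$, where $R$ lies in the box and $\phi$ is a product of levels. Let $R'\subset R$. Suppose that every atom of $R'$ occupying a paired level has its field in one fixed window, whatever the configuration outside $R$. Then the idealised gate gives $|\phi'\rangle_{R'}\otimes|\chi'\rangle$, where $\phi'$ is obtained by swapping the atoms with field in $I_1$.*

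*Proof.* Expand $\chi$ in joint eigenspaces of the $A_j$. In each of them the gate is a product of single-atom unitaries, and its action on $R'$ is the same up to a phase. Absorb this phase into $\chi'$. ∎

The same proof allows each atom to carry a spectator qubit in an arbitrary pure state. We can therefore follow a pattern in a shrinking region without any assumption on the state outside it.

An infinite column at distance $d\ge1$ produces the field $k(d)=\sum_z\kappa^y(d,z)$. Poisson summation gives

$$k(d)=\frac{4}{3d^2}+\frac{16\pi^2}{3}\sum_{n\ge1}n^2K_2(2\pi nd),$$

where $K_2$ is a modified Bessel function. Thus $k$ is decreasing and $k(d)\ge4/(3d^2)$. The corrections for $d\ge2$ sum to less than $10^{-4}$. To three decimals,

$$k(1)=1.398,\qquad \Sigma_{\rm e}=\sum_{d\text{ even}}k(d)=0.548,\qquad \Sigma_{\rm o}=\sum_{d\text{ odd}}k(d)=1.710,\qquad \Sigma=\Sigma_{\rm e}+\Sigma_{\rm o}=2.258. \tag{3}$$

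## 3. Dynamical preparation of stripe order

We say that a site $x$ has a *defect* unless a measurement gives

$$S_z^{(x)}=S_z^{(x+e_z)}=-S_z^{(x+e_y)}=\pm1 .$$

**Theorem 1 (spin 1, finite lattice).** *Let $q=3$, let $L_y\ge5$ be odd and let $L_z\ge2$. A perfect stripe state can be prepared with fidelity $1-\delta$ in time $t_f=O(L_y\ln(N/\delta))$.*

**Theorem 2 (spin 1, any size).** *Let $q=3$ and let $\epsilon$ be sufficiently small. On every lattice there is a protocol of duration at most*

$$t_f=O\big(\epsilon^{-6}\ln^{14}(1/\epsilon)\big)$$

*after which each site farther than $O(t_f)$ from the edge has a defect with probability at most $\epsilon$.*

**Theorem 3 (eight levels, any size).** *For $q=8$, the same conclusion holds with*

$$t_f=O\big(\epsilon^{-1}\ln^{9}(1/\epsilon)\big).$$

The order parameters of [1] are $M_\alpha=N^{-1}\sum_x\langle S_z^{(x)}S_z^{(x+e_\alpha)}\rangle$. With $L=\min(L_y,L_z)$, Theorems 2 and 3 bound both $1-M_z$ and $1+M_y$ by $2\epsilon+O(t_f/L)$.

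### 3.1. The spin-1 model on a finite lattice

Let $G_\pm$ swap $0\leftrightarrow\pm$, with control level $\mp$, kernel $\kappa^y$ and windows

$$I_1=[1.15,\,2.30],\qquad I_0=[0,\,1.12]\cup[2.33,\,5].$$

**Lemma 3.** *Suppose that the control atoms fill whole columns, no two of them adjacent. Then $G_\pm$ swaps a paired level exactly when the site has one adjacent control column. This remains true if the fields are changed by up to $0.01$.*

*Proof.* With no adjacent control column, $h\le2\Sigma_{\rm e}<1.10$. With one, $h\le\Sigma_{\rm o}+\Sigma_{\rm e}<2.26$. Each adjacent control column contributes at least $1+2^{-5/2}>1.176$, even in the top or bottom row. ∎

*Proof of Theorem 1.* First swap $0\leftrightarrow+$ with control set $\{0,+\}$, kernel $\kappa^y$, $I_1=[0,2.30]$ and $I_0=[2.33,5]$. The field is at most $\Sigma$ in the two edge columns and exceeds $2.35$ elsewhere. Hence exactly the edge columns become $+$.

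Write $L_y=2y_0-1$ and apply $G_-,G_+,G_-,\ldots$. By Lemma 3, after $j$ gates the occupied columns are $j$, $j+1$ and their mirror images. Stop at $j=y_0-2$.

Apply the next gate with $I_1=[1.15,5]$ and $I_0=[0,1.12]$. It empties the columns $y_0\pm2$ and fills $y_0$, leaving three alternating columns in the centre.

Now repeat that gate with its usual windows and continue alternating. Interior columns have two control neighbours and are unchanged, so each gate adds one column on either side. After $y_0-2$ gates the stripes fill the lattice.

There are $L_y-1$ gates in total. Idealising them on the whole lattice costs at most $NL_y\eta$ in norm. The choice $\eta=\delta/(4NL_y)$ proves the theorem. ∎

### 3.2. Nucleation of lines

For Theorems 2 and 3 we choose integers $\ell$ and $W$, and rotate every atom to

$$\sqrt{1-p}\,|0\rangle+\sqrt p\,|+\rangle,\qquad p=\frac1{(2W+1)\ell}.$$

The atoms in $+$ are the *seeds*. We then repeat the following two gates $W$ times, both with kernel $\kappa^z$:

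1. swap $0\leftrightarrow-$, with control $\{+\}$, $I_1=[0.9,5]$ and $I_0=[0,0.8]$;
2. swap $+\leftrightarrow-$, with control $\{+,-\}$, $I_1=[0,1.5]$ and $I_0=[1.9,5]$.

Fix a site $x$ and a box around it of half-side $M=O(W)$. Expand the state in the seed patterns of the box, whose weights are those of independent trials. The first *bad event* is

**(a)** two seeds in the box lie in columns at most $2D$ apart.

Its probability is $O(p^2M^3)=O(W/\ell^2)$.

**Lemma 4.** *Outside (a), the idealised gates turn each seed into a vertical line of $2W+1$ atoms in $+$, and leave the other atoms in $0$. This description holds in the box shrunk by $2DW$ on each side.*

*Proof.* At most one growing segment lies within distance $D$ of any site. In the first gate, the two empty sites touching its ends have $h\ge1$. Every other empty site has

$$h\le2\,[2^{-5/2}+\zeta(3)-1]+0.01<0.8 .$$

So one $-$ is added at each end. In the second gate these ends have $h\le\zeta(3)+0.01$, while the interior has $h\ge2$. So only the ends are swapped, and they become $+$. Apply Lemma 2 at each gate, shrinking the region by $D$. ∎

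A given row is crossed by $1/\ell$ lines per column on average.

In both proofs we list further bad events, with total probability at most $\epsilon_0$. We then show that every other seed pattern gives no defect at $x$ under the idealised gates. The bad part of the state has norm at most $\sqrt{\epsilon_0}$. For $n_g$ gates, the true defect probability is therefore at most

$$\big(\sqrt{\epsilon_0}+O(n_gM^2\eta)\big)^2\le4\epsilon_0, \tag{4}$$

once $\eta$ is a suitable inverse power of $W$. Each gate with fixed windows then takes time $O(\ln W)$.

### 3.3. The spin-1 model on an arbitrarily large lattice

Take a large integer $1/\delta$ and set

$$\Lambda=2\lceil\ln(1/\delta)\rceil,\quad K=\frac{\Lambda}{\delta^2},\quad s=8K,\quad \ell=\frac{s}{\delta^2},\quad W=\frac{\ell}{\delta^2},\quad \rho=\frac{200s}{\delta}.$$

Let $\Phi(w)=\sum_{d\ge w}k(d)$ and $h_*=\Sigma+\Phi(2s)$. We need two more gates, both with kernel $\kappa^y$.

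- The gate $G_-^*$ is $G_-$ with the windows $I_1=[1.69,1.73]$ and $I_0=[0,1.65]\cup[1.76,5]$.
- The gate $X$ swaps $+\leftrightarrow-$, with control $\{+,-\}$ and windows
$$I_1=\Big[h_*+\frac{\delta}{30s},\,2.5\Big],\qquad I_0=\Big[0,\,h_*-\frac{\delta}{30s}\Big]\cup[2.7,\,5].$$

After nucleation we repeat $(G_-,G_+)$ a total of $s/4$ times. Then we run $K$ periods, each consisting of

$$G_-,\ X,\ G_+,\quad\text{followed by } s/4-1\text{ repetitions of }(G_-^*,\,G_+). \tag{5}$$

This stage has at most $Ks=\Lambda\ell$ gates. Each line grows into a striped domain, whose outermost occupied columns we call its *fronts*. The gate $X$ detects an approaching domain and puts a cap on the front. The gate $G_-^*$ does not advance a capped front.

**Lemma 5.** *Start from finitely many infinite lines, whose consecutive spacings $\lambda$ satisfy*

$$\lambda\ge10\rho,\qquad \operatorname{dist}(\lambda,s\mathbb Z)\ge\delta s. \tag{6}$$

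*Every interval between consecutive lines with $\lambda\le Ks$ ends up perfectly striped, except within $s+2$ of its midpoint. The outcome of a gate at a site does not depend on the configuration beyond distance $D$. The only exception is the gate $X$ at a front, for which $D$ must be replaced by $\rho$.*

The proof is in appendix C.

*Proof of Theorem 2.* Let $R$ be the rectangle centred on $x$ with half-width $Y=4D\Lambda\ell$ and half-height $Z=Y+K\rho=O(\Lambda\ell/\delta)$. Take $M=Z+2DW=O(W)$. Event (a) has probability $O(\delta^2)$. We exclude four more events, estimating (b)–(d) by the union bound.

| Bad event | Probability |
|---|---|
| (b) A line has an end in $R$. | $O(pYZ)=O(\Lambda^2\delta)$ |
| (c) Two lines crossing the row of $x$ in $R$ have a spacing that violates (6). | $O((Y\rho+\delta Y^2)/\ell^2)=O(\Lambda^2\delta)$ |
| (d) Two such lines have their midpoint within $2s$ of $x$. | $O(Ys/\ell^2)=O(\Lambda\delta^2)$ |
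| (e) On one side of $x$, no line crosses its row within distance $\Lambda\ell/2$. | at most $2e^{-\Lambda/2}\le2\delta$ |

Outside these events, the pattern in $R$ is the restriction of a pattern covered by Lemma 5. It remains to show that the exterior of $R$ cannot spoil its evolution near $x$.

At every gate we move each side of the region inwards by $D$. At a gate $X$ we make two changes. The top and bottom move by $\rho$. The left or right side moves by $\rho$ if a front inside the region lies within $\rho$ of the exterior on that side. By Lemma 5, the hypothesis of Lemma 2 then holds at every step.

A lateral move by $\rho$ removes a front from the region. That front never returns, because it moves at most one column per gate. There are at most $2Y/(5\rho)+2$ fronts. Each lateral side therefore moves in total by at most

$$D\Lambda\ell+\tfrac25Y+2\rho=0.65\,Y+2\rho<Y-1 .$$

The top and bottom move by at most $Y/4+K\rho<Z-1$. Hence $x$ and its neighbours stay in the region. Since (d) and (e) are excluded, Lemma 5 shows that $x$ has no defect.

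Thus $\epsilon_0=O(\Lambda^2\delta)$ in (4). Each gate $X$ takes time $O(s\Lambda/\delta)$, so

$$t_f=O(W\Lambda+Ks\Lambda/\delta)=O(\Lambda^2\delta^{-6}).$$

Choosing $\delta$ to be a small multiple of $\epsilon/\ln^2(1/\epsilon)$ completes the proof. ∎

### 3.4. The eight-level model

Label the levels by three bits $(a,b,c)$. During nucleation, $(0,0,0)$, $(1,0,0)$ and $(0,1,0)$ play the roles of $0$, $+$ and $-$. The lines are then stored in the register $a$. The bit $c$ will become the final spin, and is a spectator in all the remaining gates. For a large integer $\ell$, set $\Lambda=\lceil2\ln\ell\rceil$ and $W=\Lambda^4\ell$.

**Moving the lines.** At odd steps $t=1,3,\ldots$ we flip $b$, with control $a=1$. At even steps we flip $a$, with control $b=1$. Let $n$ be the number of control atoms among the two horizontal neighbours of a site. The rule is to flip if $n=1$, except at step 2, where we flip if $n\ge1$.

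After step $t$, the register just updated contains the sum modulo 2 of all lines translated by $+t$ and by $-t$ along $y$. For $t=1,2$ this is immediate outside (a). For later steps the rule is linear, and the claim follows from

$$(\tau^{t-1}+\tau^{1-t})+(\tau+\tau^{-1})(\tau^t+\tau^{-t})\equiv\tau^{t+1}+\tau^{-t-1}\pmod 2,$$

where $\tau$ is the unit translation. In particular, the moving lines pass through one another.

This rule is realised by gates with kernel $\kappa^y$. Outside (a), the control atoms within $D$ of any site lie in at most two columns, one moving in each direction. Apart from the horizontal neighbour, each column contributes at most $\max(k(1)-1,k(2))<0.4$. Therefore

$$n\le h\le n+0.81 .$$

We take $I_1=[1,1.81]$ and $I_0=[0,0.81]\cup[2,5]$. At step 2 we take $I_1=[1,5]$ and $I_0=[0,0.81]$. Running the same gates in reverse order restores the lines.

**Reading the signals.** For $j=1,\ldots,\Lambda$, consider the lines that cross the row of $x$ at a distance in $((j-1)\ell,\,j\ell]$. Let $e_j(x)$ and $o_j(x)$ be the numbers, modulo 2, of those at even and at odd distance.

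A *pass* runs $\Lambda\ell$ steps forwards and then backwards. After selected forward steps, a uniform pulse applies $P=\mathbf n\cdot\boldsymbol\sigma$ to the bit $c$ of each atom whose updated register is 1. Here $\mathbf n$ is any unit vector, so $P^2=1$. One pass thus applies $P^{e_j}$, $P^{o_j}$ or $P^{e_j\oplus o_j}$, as we choose, simultaneously at all sites of the region.

**Choosing the spin.** Define

$$F=\bigoplus_{j=1}^{\Lambda}e_j\,(1\oplus o_j)\prod_{i<j}(1\oplus e_i\oplus o_i). \tag{7}$$

This is the value of $e_j$ at the first index where $e_j\ne o_j$, if there is one.

We apply $\sigma_x^F$ to $c$ by the method of [16]. Negations need one unconditional pulse, and sums modulo 2 are obtained by concatenation. For products, choose $P_1$ and $P_2$ with axes perpendicular to that of $P$ and at $45^\circ$ to each other. For bits $f_1,f_2$,

$$\big(P_1^{f_1}P_2^{f_2}\big)^2=(\pm iP)^{f_1f_2}.$$

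The phase is irrelevant for a fixed seed pattern. A balanced tree gives a product of $r$ bits in at most $4^{\lceil\log_2r\rceil}\le4r^2$ passes. Hence (7) needs $O(\Lambda^3)$ passes, or $O(W)$ gates. A last pulse maps $(0,0,0)$ to $|-\rangle$ and $(0,0,1)$ to $|+\rangle$.

*Proof of Theorem 3.* Each gate shrinks the region in Lemma 2 by $D$, so a box with $M=O(W)$ suffices. Event (a) has probability $O(\Lambda^4/\ell)$. We exclude three more events.

1. A line crosses the row of $x$ at a distance within 1 of one of $0,\ell,\ldots,\Lambda\ell$. This has probability $O(\Lambda/\ell)$.
2. A line within horizontal distance $\Lambda\ell$ crosses exactly one of the rows of $x$ and $x+e_z$. This has probability $O(p\Lambda\ell)=O(\Lambda/W)$.
3. $e_j(x)=o_j(x)$ for every $j$. The bits $e_j\oplus o_j$ are the parities of the seed numbers in disjoint sets of $2\ell(2W+1)$ sites. They are independent, and each vanishes with probability at most $(1+e^{-4})/2<0.51$. The event has probability at most $0.51^\Lambda\le1/\ell$.

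Outside the first two events, $x$, $x+e_y$ and $x+e_z$ all end with $a=b=0$. A step along $z$ then changes none of the bits $e_j,o_j$, so $F(x+e_z)=F(x)$. A step along $y$ exchanges $e_j$ and $o_j$ for every $j$. Outside the third event, this gives $F(x+e_y)=1-F(x)$. Hence $x$ has no defect.

We obtain $\epsilon_0=O(\Lambda^4/\ell)$ and $t_f=O(W\Lambda)=O(\Lambda^5\ell)$. Choosing $\ell$ to be a large multiple of $\epsilon^{-1}\ln^4(1/\epsilon)$ proves the theorem. ∎

## 4. Realisation with magnetic atoms

### 4.1. Levels and controls

Theorems 1 and 2 apply to Cr, Er and Dy. Theorem 3 needs $J\ge4$ and applies to Er and Dy. In all cases the stripes are formed by $m=-J$ and $m=-J+2$, as in both models of [1].

The nonlinear light shifts proposed there isolate the chosen levels and make their transitions separately addressable. This provides the control $u$ without any spatial resolution. For the erbium parameters of [1], $t_d\approx0.18$ s and the Larmor frequency is several MHz. The bias field can therefore be turned quickly compared with $t_d$ while the spins follow it.

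With consecutive sublevels, Lemma 1 uses a Trotter limit, so the theorems bound the duration but not the number of pulses. The limit can be avoided by using every second sublevel, $m=-J,-J+2,\ldots$, provided that the chosen values of $m$ do not sum to zero (appendix A). The protocols then use $O(t_f)$ pulses and field switches, and those of Theorems 2 and 3 are identical for all lattice sizes. Three such levels exist in all three species, and eight in Dy.

### 4.2. Time scales

For a ramp through a two-dimensional quantum Ising transition, Kibble–Zurek scaling predicts domains of size $t_f^{0.39}$. Subsequent coarsening raises this to about $t_f^{1/2}$ [17]. These heuristic estimates give $t_f\gtrsim\epsilon^{-2}$, whereas Theorem 3 proves a nearly linear dependence on $1/\epsilon$.

Linear dependence is the best that a linear light cone permits. For translation-invariant, finite-range dynamics from a uniform product state, connected correlations are below $1/4$ at distances $r\ge C(1+t_f)$ [18]. Hence $\langle S_z^{(x)}S_z^{(x+re_y)}\rangle\ge-1/4$. For odd $r$, a defect probability $\epsilon$ makes the same correlator at most $-1+2r\epsilon$. This forces $t_f\gtrsim1/\epsilon$. Dipolar interactions allow faster propagation when local addressing is available [19], so we do not claim that Theorem 3 is optimal for (1).

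The gain is asymptotic. Our constants are large, and we do not expect these protocols to outperform the ramps of [1] on 64 sites. They also use more general uniform controls than those ramps, and decoherence and pulse errors are not included.

## 5. Conclusion

Uniform fields can bring a dipolar array arbitrarily close to perfect local stripe order in a time that does not grow with its size. The time is polynomial in the inverse defect density for the spin-1 model, and nearly linear with eight sublevels. The proofs concern the full quantum evolution and keep the interactions at all distances. It remains open whether two levels suffice, and whether the dipolar tail allows a sublinear time under uniform control.

## Appendix A. The effective interaction

Let $B$ act as $\sigma_z$ on each swapped pair and as zero on the other levels. Then $\operatorname{Tr}B=\operatorname{Tr}AB=0$. We show that evolution under

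$$H_{\rm eff}=\sum_{i<j}\kappa_{ij}w_{ij}=\sum_ih_iB_i,\qquad w=A\otimes B+B\otimes A,$$

can be obtained with a constant overhead in time.

Let $\Pi$ exchange two atoms. Under conjugation by $U\otimes U$, the operators commuting with $\Pi$ have the standard decomposition

$$\operatorname{End}(\mathrm{Sym}^2\mathbb C^q)\oplus\operatorname{End}(\wedge^2\mathbb C^q)=(\mathbf 1\oplus\mathrm{adj}\oplus V_S)\oplus(\mathbf 1\oplus\mathrm{adj}\oplus V_A).$$

The irreducible spaces $V_S$ and $V_A$ have highest weights $(2,0,\ldots,0,-2)$ and $(1,1,0,\ldots,0,-1,-1)$. The second is absent for $q=3$. Number the levels $1,\ldots,q$ from the bottom.

- The element $\langle1,3|v|2,2\rangle$ is nonzero, and its weight occurs only in $V_S$. So $v$ has a component in $V_S$.
- For $q\ge4$, $\langle1,4|v|2,3\rangle\ne0$ while $\langle4,1|v|2,3\rangle=0$. The antisymmetric block of $v$ thus has an element whose weight is neither zero nor a root. So $v$ has a component in $V_A$.
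- The equivariant partial traces are $\operatorname{Tr}_2v=(\operatorname{Tr}J_z)J_z$ and $\operatorname{Tr}_2(v\Pi)=J_z^2-\frac14\{J_+,J_-\}$. The first is linear in $m$, and is nonzero because $q\le2J$. On the lowest three levels, the second has second difference $2+(t_1+t_2-t_3)/4>0$. Here $t_j=j(2J+1-j)$ for $j<q$ and $t_q=0$. So the two adjoint components of $v$ are linearly independent.

By Schur's lemma, the span of the conjugates of $v$ contains all the nontrivial summands. It contains $w$, since $\operatorname{Tr}w=\operatorname{Tr}w\Pi=0$. Taking Hermitian parts, $w$ is a finite real combination of conjugates of $v$.

For the spatial factors we have

$$C^x+C^y+C^z=0,\qquad \kappa^y=\tfrac13(C^x-C^y),\qquad \kappa^z=\tfrac13(C^x-C^z).$$

Both $\kappa$ and $-\kappa$ are therefore nonnegative combinations of the $C^\mu$. It follows that $H_{\rm eff}$ is a nonnegative combination of the interactions in (1), conjugated by uniform pulses. The coefficients do not depend on $N$. The Trotter formula gives the required evolution to arbitrary accuracy at a fixed total duration.

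**Every second sublevel.** In this encoding the projected exchange term vanishes, so $v=J_z\otimes J_z$. Let the levels be $m_1,\ldots,m_q$, with sum $\bar m\ne0$. Under permutations of the levels, the diagonal operators commuting with $\Pi$ split into two trivial representations, two standard ones and, for $q\ge4$, the representation $(q-2,2)$.

The standard components of $v$ are represented by the vectors $(m_i^2)$ and $(\bar m\,m_i)$, which are independent modulo constants. The last component is nonzero because $(m_1-m_2)(m_3-m_4)\ne0$. Hence permutations alone generate $w$. All terms then commute, and a fixed number of pulses gives the evolution exactly.

## Appendix B. Proof of Lemma 1

We alternate evolution under $H_{\rm eff}$ for time $1/4$ with pulses that rotate all swapped pairs identically. Every $A_j$ is conserved. For fixed values of the $A_j$ the atoms evolve independently, and each pair precesses through $\theta=h_i/2\in[0,2.5]$ between pulses.

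We use the Shinnar–Le Roux theorem [15]. If $\beta$ is a polynomial of degree $r$ with $|\beta|\le1$ on the unit circle, then there are $r+1$ rotations, independent of $\theta$ and separated by $r$ precessions, with flip probability $|\beta(e^{i\theta})|^2$.

Take the indicator of the $g/4$-neighbourhood of $I_1/2$ on the circle. Convolve it with the probability density proportional to

$$T_n\!\left(\frac{\cos(\theta/2)}{\cos(g/8)}\right)^2,$$

where $T_n$ is a Chebyshev polynomial. This expression is a trigonometric polynomial of degree $n$. It is at most 1 for $g/4\le|\theta|\le\pi$. It is at least $e^{\gamma ng}/4$ for $|\theta|\le g/8$, with an absolute constant $\gamma>0$.

For $n=O(g^{-1}\ln(1/g\eta))$, the density therefore has mass at most $\eta^2/4$ outside $|\theta|\le g/4$. The convolution takes values in $[0,1]$. It is at most $\eta^2/4$ on $I_0/2$ and at least $1-\eta^2/4$ on $I_1/2$.

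Multiplying it by $e^{in\theta}$ gives a polynomial $\beta$ of degree at most $2n$. The resulting $U(h)$ is within $\eta$ of a diagonal unitary on $I_0$ and of an off-diagonal unitary on $I_1$. ∎

## Appendix C. Proof of Lemma 5

By Lemma 3, the initial $s/4$ pairs of gates turn each line into a striped domain of width $s+1$, with $+$ at both fronts. We describe right-facing fronts, the others being mirror images. At the start of a period, and before each $G_-^*$, a front has one of the forms

$$\text{active: }\ \cdots+-+-+\,0\,0\cdots,\qquad\qquad \text{capped: }\ \cdots+-+-\circ\,\underbrace{+\cdots+}_{\nu\ge1}\,0\,0\cdots.$$

Here $\circ$ is $+$ or $0$, and it is $+$ at the start of every period.

We verify this by induction, together with the fact that facing fronts stay more than $s/2$ apart. For small $\delta$ we have $s\ge8D$. Each field then agrees within $0.01$ with that of a single front attached to semi-infinite stripes.

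**The gate $G_-$.** Every $-$ column has two $+$ neighbours, so $h\ge2k(1)-0.01>2.7$. The first empty column has $1.38<h<2.27$. Other empty columns have $h\le\Sigma-k(1)+0.01<0.88$. So one $-$ column is added to every front.

**The gate $X$.** The domains have no empty columns at this moment. Their interior columns have $h>2.7$ and are unchanged.

Let $d$ be the distance between two facing fronts. If they are active in period $j$, then $d=\lambda-js-2$. Condition (6) and $\delta s\ge4$ give $|d-2s|\ge\delta s/2$. We allow an arbitrary configuration beyond distance $\rho$, which changes the field by at most $8/\rho$.

If $d\ge2s+\delta s/2$, or there is no facing domain, the field at the front obeys

$$h-h_*\le-\frac{\delta s}{2}\,k(3s)+\frac8\rho\le\Big(-\frac2{27}+\frac1{25}\Big)\frac\delta s<-\frac{\delta}{30s}.$$

The front is unchanged.

If $d\le2s-\delta s/2$, both domains have width at least $(\lambda-2s)/2\ge4\rho$. Their finite widths reduce the field below $\Sigma+\Phi(d)$ by at most $2\Phi(4\rho)\le1/\rho$. Therefore

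$$h-h_*\ge\frac{\delta s}{2}\,k(2s)-\frac9\rho\ge\Big(\frac16-\frac9{200}\Big)\frac\delta s>\frac{\delta}{30s}.$$

Also $h\le\Sigma+0.01<2.5$. The new $-$ column becomes $+$, which creates a cap or lengthens it by one. Since $d$ only decreases, capped fronts stay in this case.

**The gate $G_+$.** No two $-$ columns are adjacent, so Lemma 3 applies. An active front gains a $+$ column. At a capped front only $\circ$ is swapped. There are $s/4$ such gates per period, an even number, so $\circ$ returns to $+$.

**The gate $G_-^*$.** The $-$ columns with two $+$ neighbours, and the empty columns beyond the first, lie in $I_0$ as before. At an active front the first empty column has $h=\Sigma_{\rm o}\pm0.01\in I_1$, so it is filled.

At a capped front it remains to check the first empty column outside the cap. If $\circ=0$, we must also check $\circ$ itself and the $-$ column next to it. When $\circ=0$ and $\nu=1$, the column outside the cap has

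$$h\le k(1)+\Sigma_{\rm e}-k(2)+0.01<1.63 .$$

In every other case there are $+$ columns at distance 1, at distance 2, and at one of the distances 3, 4, 5. Then

$$h\ge k(1)+k(2)+k(5)-0.01>1.77 .$$

All these fields lie in $I_0$, so a capped front is unchanged.

Active fronts thus advance by $s/2$ per period, and capped fronts by one. Two facing fronts are capped in the same period, at a distance $s<d<2s$. Their distance afterwards exceeds $s-2K>s/2$, which closes the induction. If $\lambda\le Ks$, they are capped by period $K$. The interval between their lines is then striped except within $s+2$ of its midpoint. ∎
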